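# Sharp Ore-type and Chvátal-type conditions for bootstrap percolation from two vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dairyko, Ferrara, Lidický, Martin, Pfender and Uzzell classified the $n$-vertex graphs with $\sigma_2\ge n-2$ in which no pair of vertices percolates in 2-neighbour bootstrap percolation. We extend the classification to all graphs with $\sigma_2>3n/4$. Apart from $C_5$ there are exactly two obstructions, and the threshold is sharp for every $n\ge15$. We also replace their Chvátal-type condition by the best possible monotone condition on the degrees $d_1,\dots,d_{n-1}$. When $d_n$ is also used, we solve their problem of finding the best monotone condition except for sequences with exactly one large term, and we show that this remaining case has $e^{\Omega(\sqrt n)}$ extremal sequences. No computer search is used.

## 1. Introduction

In 2-neighbour bootstrap percolation on a graph $G=(V,E)$, a set $S$ is initially infected, and any vertex with two infected neighbours becomes infected. We write $\langle S\rangle$ for the final infected set. We say that $S$ *generates* $\langle S\rangle$, and that it *percolates* if $\langle S\rangle=V$. Call $G$ *good* if some pair of vertices percolates, that is, if $m(G,2)=2$, and *bad* otherwise.

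Throughout, $n=|V|$ and $d_1\le\dots\le d_n$ is the degree sequence. The least degree sum of two nonadjacent vertices is $\sigma_2(G)$, which is infinite for complete graphs.

### Previous results

Freund, Poloczek and Reichman [4] proved that $G$ is good if $\sigma_2(G)\ge n$. Dairyko et al. [3] proved the following two theorems, using a computer for small $n$.

* If $\sigma_2(G)\ge n-2$, then $G$ is good unless it belongs to one of four infinite families or is one of eight graphs on at most eight vertices.
* Suppose that $d_i\ge i+1$ or $d_{n-i}\ge n-i-1$ for all $1\le i<n/2$ (the *weak Chvátal condition*). Then $G$ is good unless it is disconnected, has exactly two vertices of degree one, or is $C_5$.

They asked for a monotone best possible degree condition [3, Problem 1]. Say that $d'$ *majorizes* $d$ if $d'_k\ge d_k$ for all $k$. The problem is to describe the degree sequences that are majorized by the degree sequence of a bad graph.

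Gunderson [5] and Wesolek [7] found sharp degree conditions for higher infection thresholds. For threshold two and large $n$, Wesolek's condition is $\sigma_2\ge n-1$. Conditions not involving degrees are studied in [6]. To my knowledge, the two theorems of [3] have not been improved.

### New results

Consider two properties of a graph.

**(M)** $V$ has a partition into nonempty sets $A,B$ such that the edges between them form an induced matching, with $|A|,|B|\ge2$ if the matching is nonempty.

**(S)** For some vertex $t$, the set $V-t$ has a partition into nonempty sets $A,B$ with no edges between them, where $|B|\ge2$ and $N(t)\cap B$ is independent.

**Theorem 1.** *Let $G\ne C_5$ have $n\ge3$ vertices and $\sigma_2(G)>3n/4$. Then $G$ is bad if and only if it satisfies (M) or (S). For every $n\ge15$ there is a bad graph with $\sigma_2=\lfloor 3n/4\rfloor$ that satisfies neither.*

This covers the range $\sigma_2\ge n-2$ of [3] for all $n\ge9$. It also classifies the bad graphs with minimum degree greater than $3n/8$.

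For the degree sequence theorem we need four types of graphs on $n\ge5$ vertices. Exponents denote multiplicities.

* $X_0=K_1\cup K_{n-1}$.
* $X_1(i,j)$, for $1\le i<j\le n/2$. Join a vertex $t$ to a clique of size $i$ and to an independent set of size $j-i$. Join that independent set completely to a further clique of size $n-j-1$. The degrees are $i^i,\ j,\ (n-j)^{j-i},\ (n-i-2)^{n-j-1}$.
* $X_2(i)$, for $1\le i\le n/2-1$. Join each of two vertices of $K_{n-2i}$ to its own new copy of $K_i$. The degrees are $i^{2i},\ (n-2i-1)^{n-2i-2},\ (n-i-1)^2$.
* $X_3$. Join two vertices of $K_{n-3}$ by a path with three new internal vertices. The degrees are $2^3,\ (n-4)^{n-5},\ (n-3)^2$.

The *index* of a degree sequence is $a=\min\{i\ge1:d_i\le i\}$. We put $d_0=0$.

**Theorem 2.** *Let $d$ be a graphic sequence of length $n\ge5$ and index $a$. Consider the following conditions.*

* **(C0)** $d_1\ge1$.
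* **(C1)** *For $1\le i<j\le n/2$: if $d_i\le i$, $d_{i+1}\le j$ and $d_{j+1}\le n-j$, then $d_{n-1}\ge n-i-1$.*
* **(C2)** *For $1\le i<n/3$: if $d_{2i}\le i$ and $d_{n-2}\le n-2i-1$, then $d_{n-1}\ge n-i$. For $n/3\le i\le n/2-1$: if $d_{n-2i-2}\le n-2i-1$ and $d_{n-2}\le i$, then $d_{n-1}\ge n-i$.*
* **(C3)** *If $d_3\le2$ and $d_{n-2}\le\max(2,n-4)$, then $d_{n-1}\ge n-2$.*

*(a) If $d$ satisfies (C0)–(C3), then every graph with degree sequence $d$ is good.*

*(b) Otherwise some bad graph $X$ in the list above has $d_k(X)\ge d_k$ for all $k\le n-1$.*

*(c) Suppose that the number of terms of $d$ that are at least $n-a-1$ is not exactly one. Then $d$ is majorized by the degree sequence of a bad graph if and only if it is majorized by that of a graph in the list.*

By (a) and (b), these conditions are best possible among monotone conditions that do not involve $d_n$. Chvátal's condition and the weak Chvátal condition are of this kind. For $n\ge6$, $d_1\ge1$ and $d_2\ge2$, any violation of (C1)–(C3) also violates the weak Chvátal condition. The converse fails. For example, if $d_1=\dots=d_a=a$ and $d_{a+1}>n/2$, where $1\le a<n/2$, then (C0)–(C3) hold without any further assumption on the large degrees.

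Part (c) solves Problem 1 of [3] except when $d_{n-1}<n-a-1\le d_n$. We do not classify that remaining case, but we prove that no list of polynomial length can cover it. Let $p$ denote the partition function.

**Theorem 3.** *For $n\ge17$, at least $p(\lfloor (n-5)/12\rfloor)=e^{\Omega(\sqrt n)}$ sequences are maximal under majorization among the degree sequences of bad $n$-vertex graphs.*

Such maximal sequences are called *sinks*. The idea of constructing many sinks from integer partitions comes from work on toughness and edge-connectivity; see [1, 2].

## 2. Preliminaries

Write $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. A set $J$ is *closed* if $\langle J\rangle=J$. A vertex of $J$ is *interior* if all its neighbours lie in $J$.

Borrowing a term from zero forcing, we call the complement of a proper closed set a *fort*. Thus a nonempty set $F$ is a fort exactly when each of its vertices has at most one neighbour outside $F$. We use three elementary facts throughout.

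**(P1)** Every vertex of a fort $F$ has degree at most $|F|$. If $S$ avoids $F$, so does $\langle S\rangle$.

**(P2)** At most $n-j$ edges leave a closed set of size $j$. Its degree sum is therefore at most $j(j-1)+n-j$. This count is also used in [5, 7].

**(P3)** If $z\in J$ is adjacent to all of $J-z$ and $G[J-z]$ is connected, then $z$ together with any other vertex of $J$ infects $J$. The connectivity is automatic if $J=\langle z,v\rangle$, since each newly infected vertex has an earlier neighbour other than $z$.

**The obstructions are bad.** Suppose that $n\ge3$ and that $A,B$ are disjoint forts. A percolating pair must consist of some $x\in A$ and $y\in B$ that have a common neighbour.

In (M), we may assume that this neighbour lies in $B$. Then $B+x$ is a proper closed set containing the pair. In (S), the common neighbour is $t$, and $A\cup\{t,y\}$ is a proper closed set. So (M) and (S) each imply that $G$ is bad. In particular, $X_0$ and $X_1(i,j)$ are bad.

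In $X_2(i)$, the two copies of $K_i$ are forts, and no vertex has a neighbour in both. So $X_2(i)$ is bad.

In $X_3$, let the path be $yx_1x_2x_3z$. Both $\{x_1,x_2\}$ and $\{x_2,x_3\}$ are forts. Any pair meeting both generates at most three vertices, so $X_3$ is bad.

## 3. Proof of Theorem 1

Call $G$ *dense* if $\sigma=\sigma_2(G)>3n/4$. Call a set $F$ *robust* if $G[F]$ is connected and every pair of its vertices percolates in $G[F]$. We will find two disjoint robust forts in a dense bad graph, and then determine how they are connected.

**Lemma 4.** *In a dense graph, the complement $F$ of a proper closed set with an interior vertex is robust.*

*Proof.* Put $f=|F|$ and let $x\in F$. The interior vertex is nonadjacent to $x$ and has degree at most $n-f-1$. Hence
$$d_F(x)\ge d(x)-1\ge\sigma-n+f.$$
If $x$ has a non-neighbour in $F$, that vertex has degree at most $f-1$, so also $d_F(x)\ge\sigma-f$. Three times the first inequality plus the second gives
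$$4d_F(x)\ge4\sigma-3n+2f>2f.$$
So either $f\le2$ and $F$ is a clique, or $G[F]$ has minimum degree greater than $f/2$.

In the latter case $G[F]$ is connected, and we finish with an argument from [7]. Suppose that $J$ is closed in $G[F]$ and has size $j$ with $2\le j<f$. A vertex of $F\setminus J$ has $d_F\le f-j$, so $j<f/2$. By (P2), some vertex of $J$ then has $d_F\le j-2+f/j\le f/2$, a contradiction. ∎

**Lemma 5.** *In a dense graph with $n\ge2$, some pair generates at least $n/2$ vertices.*

*Proof.* We use induction on $n$. Let $I$ be a largest set generated by a pair, and put $U=V\setminus I$, $i=|I|$ and $u=|U|$. Suppose that $i<u$. Then $n\ge5$ and some vertex has two neighbours, so $i\ge3$. Therefore $\sigma_2(G[U])\ge\sigma-2>3u/4$.

Let $J$ be a largest set generated by a pair in $G[U]$, and put $j=|J|$ and $U'=U\setminus J$. By induction and the choice of $I$, we have $u/2\le j\le i<u$.

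We claim that $\sigma\le u+1$. Vertices of $U'$ have degree at most $|U'|+1$. A vertex of $J$ with no neighbour in $U'$ has degree at most $j$, which gives the claim. If there is no such vertex, the edges between $J$ and $U'$ form a perfect matching. Then $\sigma\ge u+2$ would force $J$ and $U'$ to be cliques. But two cliques joined by a perfect matching form a good graph, contrary to $j<u$. This proves the claim.

Now $u+1>3(u+i)/4$, so $3i-3\le u\le2i$. Thus $i=3$, $n=9$ and $\sigma\ge7$. Some vertex $v$ has four neighbours $w_1,\dots,w_4$. No pair generates four vertices, so the $w_k$ are pairwise nonadjacent and no two have a common neighbour other than $v$. Hence $n\ge1+\sum_k d(w_k)\ge15$, a contradiction. ∎

From now on let $G\ne C_5$ be dense and bad. Put $s=n-\sigma$, so that
$$n\ge4s+1,\qquad \sigma\ge3s+1.$$

If $G$ is disconnected, then (M) holds. Suppose that $G$ is connected and that some vertex $x$ has a unique neighbour $t$. The set $\{x,t\}$ is closed with interior vertex $x$, so $B=V\setminus\{x,t\}$ is robust. If $N_B(t)$ contained an edge $ww'$, then $\{x,w\}$ would infect $t$, $w'$ and all of $B$. Also $|B|\ge2$, since the path on three vertices is good. So (S) holds.

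We may therefore assume that $G$ has minimum degree at least two. In particular, every fort has at least two vertices.

**Lemma 6.** *Some proper closed set has an interior vertex.*

*Proof.* Let $I$ be a largest set generated by a pair, and put $U=V\setminus I$ and $u=|U|$. Suppose that $I$ has no interior vertex. By Lemma 5, $u=n/2$ and the edges between $I$ and $U$ form a perfect matching.

Take an edge $xx'$ in $U$, and let $J$ be the set it generates in $G[U]$. The partner of $x$, together with $x'$, generates more than $|J|$ vertices. So $j=|J|$ satisfies $2\le j<u$.

Some $v\in J$ has at most $(u-j)/j$ neighbours in $U\setminus J$, and hence has a non-neighbour $v'$ there. Then
$$\sigma\le d(v)+d(v')\le(j-1+u/j)+(u-j+1)\le 3u/2=3n/4,$$
a contradiction. ∎

**Lemma 7.** *Let $P$ be a proper closed set with an interior vertex, and let $B=V\setminus P$. Then $\langle B\rangle$ is also a proper closed set with an interior vertex.*

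*Proof.* By Lemma 4, $\langle B\rangle$ is generated by a pair, so it is proper. Suppose that it has no interior vertex. Then each vertex of $B$ has a neighbour outside $\langle B\rangle$, and this is its only neighbour outside $B$. It follows that $B$ is closed, and that the edges between $B$ and $P$ form a matching from all of $B$ onto a set $T\subseteq P$.

Put $b=|B|$ and $p=|P|$. Every $v\in P$ has a non-neighbour in $B$, so
$$d(v)\ge\sigma-b=p-s. \tag{1}$$

Let $t\in T$ have partner $x$. The set $\langle B+t\rangle$ is generated by $t$ and a neighbour of $x$ in $B$. So it is proper, and it has $x$ as an interior vertex. Write it as $B\cup J$ with $J\subseteq P$, and put $j=|J|$. Then $P\setminus J$ is a robust fort, and (1) and (P1) give $1\le j\le s$.

*Suppose that $j\ge3$.* Put $m=\lfloor p/j\rfloor$. Some $v\in J$ has at most $m-1$ neighbours in $P\setminus J$. It has degree at most $j+m-1$ and has a non-neighbour in $P\setminus J$. Hence
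$$p\le s+j+m-1,\qquad 3s+1\le\sigma\le p+m-1.$$
Together these give $2(m-1)\ge2s+1-j\ge s+1$. But the first inequality and $jm\le p$ give $(j-1)(m-1)\le s$, a contradiction.

*Suppose that $j=2$.* Then $J\subseteq T$. No vertex of $T\setminus J$ has a neighbour in $J$, so some vertex of $J$ has degree at most $2+(p-b)/2$. Thus $\sigma\le n/2+2$ and $n<8$. This contradicts $n>4s\ge8$.

So $j=1$ for every $t\in T$. Hence $T$ is independent, and each set $P-t$ is robust. Fix $t\in T$, with partner $x$ and a neighbour $w\in P\setminus T$. From $p-s\le d(t)\le1+p-b$ we get $b\le s+1$.

If $t$ and $w$ had a common neighbour, then $\{x,w\}$ would infect $t$, that neighbour, and all of $P$. The infection would then spread through the connected graph $G[B]$, each of whose vertices has a neighbour in $P$. So they have no common neighbour, and $d(t)-1+d(w)\le p$. By (1), $p\le2s+1$.

Now $4s+1\le n\le3s+2$, which forces $s=1$, $b=2$ and $p=3$. Then $G=C_5$, a contradiction. ∎

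### Completion of the proof

By Lemma 6 we may choose a smallest proper closed set $P$ with an interior vertex. Put $B=V\setminus P$, $A=V\setminus\langle B\rangle$ and $Z=V\setminus(A\cup B)$. By Lemmas 4 and 7, $A$ and $B$ are robust forts. By Lemma 7 again, $\langle A\rangle\subseteq P$ has an interior vertex, so it equals $P$. Thus
$$\langle A\rangle=A\cup Z,\qquad\langle B\rangle=B\cup Z.$$
In the rest of this proof let $a,b,\zeta$ be the sizes of $A,B,Z$. There is a nonadjacent pair in $A\times B$, so $\sigma\le a+b$ and $\zeta\le s$.

Let $\partial A$ be the set of vertices of $A$ with a neighbour outside $A$. The following statement also holds with $A$ and $B$ exchanged.

**(∗)** *Let $x\in\partial A$ have outside neighbour $t$. If $t\in B$, or if $N_B(t)$ contains an edge, then $x$ has no neighbour in $\partial A$.*

In either case there is $w\in N_B(t)$ such that $\{x,w\}$ infects two vertices of $B$, and hence all of $B\cup Z$. A neighbour of $x$ in $\partial A$ would then be infected, and so would all of $A$. This proves (∗).

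**Case $\zeta=0$.** The edges between $A$ and $B$ form a matching, which is induced by (∗). So (M) holds.

**Case $\zeta=1$.** Let $Z=\{t\}$, $\alpha=d_A(t)$ and $\beta=d_B(t)$. Suppose that $xy$ is an edge with $x\in A$ and $y\in B$. Neither end is adjacent to $t$, and (∗) gives $d(x)\le a-\alpha$ and $d(y)\le b-\beta$. Take $x'\in A-x$ and $y'\in B-y$. The nonadjacent pairs $xt,yt,xy',yx'$ give
$$4\sigma\le(a+\beta)+(b+\alpha)+(a+b-\alpha)+(a+b-\beta)<3n,$$
a contradiction. So no edge joins $A$ to $B$. By (∗), one of $N_A(t)$ and $N_B(t)$ is independent, and (S) holds.

**Case $\zeta\ge2$.** The first two vertices of $Z$ infected from $A$ both have neighbours in $A$, and likewise for $B$. So every $z\in Z$ has a non-neighbour in $A$ and one in $B$. This gives $d(z)\ge\sigma-(n-\zeta)/2$. Writing $e(z)=d_{A\cup B}(z)$, we obtain
$$e(z)>n/4+1-\zeta/2. \tag{2}$$
Since $\sum_z e(z)\le n-\zeta$, summing (2) gives $(\zeta-4)(n/4-\zeta/2)<0$. As $\zeta\le s<n/4$, we have $\zeta\in\{2,3\}$. By (2) and integrality,
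$$e(z)\ge s+3-\zeta\quad\text{for all }z\in Z. \tag{3}$$

Since $\zeta\le3$, some $t\in Z$ has neighbours $x\in A$ and $y\in B$, and these are nonadjacent. If $N_A(t)$ and $N_B(t)$ were both independent, then $\sigma\le d(x)+d(y)\le a+b+2-e(t)$, contradicting (3).

So we may assume that $N_B(t)$ contains an edge. By (∗), $d(x)\le a-|\partial A|+1$. Any $t'\in Z-t$ is nonadjacent to $x$, and $\sum_z e(z)\le|\partial A|+b$. Therefore
$$\sigma\le a-|\partial A|+\zeta+e(t')\le n-\sum_{z\ne t'}e(z)\le n-(\zeta-1)(s+3-\zeta)<n-s.$$
This contradiction completes the classification.

### Sharpness

Take disjoint cliques $A,Z,B$. Split $A$ as evenly as possible into two parts, and join one part to $z_1\in Z$ and the other to $z_2\in Z$. Let $h\ge3$.

* If $n=4h+3$, take $|A|=|B|=2h$ and $Z=\{z_1,z_2,z_3\}$. Join $z_3$ to all of $B$. Then $\sigma_2=3h+2$.
* If $n=4h+4+\varepsilon$ with $\varepsilon\in\{0,1,2\}$, take $|A|=2h+\lfloor\varepsilon/2\rfloor$, $|B|=2h+\lceil\varepsilon/2\rceil$ and $Z=\{z_1,\dots,z_4\}$. Split $B$ as evenly as possible between $z_3$ and $z_4$. Then $\sigma_2=3h+3+\lfloor\varepsilon/2\rfloor$.

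In every case $\sigma_2=\lfloor3n/4\rfloor$. The sets $A,B$ are forts and no vertex has a neighbour in both, so the graph is bad. It is connected and every edge lies in a triangle, so neither (M) nor (S) holds. ∎

## 4. Proof of Theorem 2

The next lemma adapts the maximal-closure argument of [3].

**Lemma 8.** *Let $g\ge0$. In a graph on $f\ge2g+3$ vertices, let $L$ be a set of at least $g+2$ vertices, each with at most $g$ non-neighbours. Then some pair in $L$ infects all of $L$.*

*Proof.* Let $I$ be a largest set generated by a pair in $L$, put $i=|I|$, and suppose that $L\not\subseteq I$. A vertex outside $I$ has at least $i-1$ non-neighbours in $I$, so $2\le i\le g+1$.

Two vertices of $L\setminus I$ would generate at least $f-i-2(g-i+1)>i$ vertices. So $|L\setminus I|=1$, and $I$ consists of exactly $g+1$ vertices of $L$. Counting non-edges between $I$ and its complement gives $(f-g-1)g\le(g+1)g$. Since $g\ge1$, this contradicts $f\ge2g+3$. ∎

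In the next two propositions, $G$ is bad, $n\ge5$, $d_1\ge1$, and $a$ is the index. Then $d_a=a$, and by (P1) **every fort has at least $a$ vertices**.

**Proposition 9.** *If $d_{n-1}\le n-a-2$, then $d_{a+1}\le j$ and $d_{j+1}\le n-j$ for some $j$ with $a<j\le n/2$.*

*Proof.* We have $a=d_a\le n-a-2$, so $a+1\le n/2$. If $d_{a+1}\le a+1$, take $j=a+1$.

Otherwise suppose that the conclusion fails, and put $j=\min(d_{a+1},\lceil n/2\rceil)>a$. Let $A$ consist of the $a$ vertices of smallest degree. All other vertices have degree at least $j$. Let $L$ be the set of vertices of degree at least $n-j+1$.

If $d_{a+1}\le n/2$, the failure of the conclusion gives $|L|\ge n-j$. If $d_{a+1}>n/2$, then $L=V\setminus A$. In both cases $|L|\ge\max(j,n-j)$. By Lemma 8 with $g=j-2$, a pair infects $L$. So $U=V\setminus\langle L\rangle$ is a fort of size at most $j$.

If $U\not\subseteq A$, then (P1) gives $|U|=j$ and $U=V\setminus L$. Each vertex of $L$ then has degree at least $|L|+1$, and so has two neighbours in $U$. This gives $2|L|\le|U|\le|L|$, which is impossible. So $U\subseteq A$, and hence $U=A$.

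A vertex $x\in A$ of degree $a$ has a neighbour $t\notin A$. This vertex $t$ has a neighbour $w\in L$. Indeed, if $t\notin L$, then $d(t)\ge j\ge|V\setminus L|$, and if $t\in L$, then it has at most $j-2\le|L|-2$ non-neighbours.

Let $K=\langle t,w\rangle\subseteq V\setminus A$ and $k=|K|$. If $L\not\subseteq K$, then $k<j$ by (P1), while (P2) gives
$$(n-j+1)+(k-1)j\le k(k-1)+n-k.$$
This says that $(k-2)j+1\le(k-2)k$, which is impossible. So $K=V\setminus A$.

Now $\{x,w\}$ infects $t$, and hence $K+x$. Fewer than $a$ vertices remain, so this pair percolates, a contradiction. ∎

**Proposition 10.** *If $d_{n-1}\ge n-a-1$, then the degree sequence of $G$ is majorized by that of $X_2(a)$ or $X_3$.*

*Proof.* Choose two vertices $y,z$, each with at most $a$ non-neighbours. Choose them adjacent if possible.

First let $a=1$. If $G$ has two vertices of degree one, then one is attached to $y$ and the other to $z$, and $G\subseteq X_2(1)$. Otherwise $G$ has exactly one such vertex $x$, and we may assume that $x$ is nonadjacent to $z$. Then $z$ is adjacent to every other vertex. The graph $G-x-z$ is connected: $y$ misses at most one of its vertices, and such a vertex has degree at least two and is nonadjacent to $x$. By (P3), $\{x,z\}$ percolates, a contradiction.

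Now let $a\ge2$. Since $d_{a-1}\ge a$, at most $a-2$ vertices have degree less than $a$. So the vertices of degree at least $a$ do not form an independent set. If $n\le2a+1$, they all have at most $a$ non-neighbours. Consequently,
$$\text{if } yz\notin E,\text{ then } n\ge2a+2. \tag{4}$$

Put $J=\langle y,z\rangle$, $F=V\setminus J$ and $f=|F|=a+g$, where $g\ge0$. Partition $F$ into $Y=N_F(y)$, $Z=N_F(z)$ and the remainder $O$. Let $q_y,q_z$ count the non-neighbours of $y,z$ in $J$. Then
$$|Y|\ge g+q_y,\qquad |Z|\ge g+q_z. \tag{5}$$

Let $H=\{h\in F:d(h)\ge a\}$, so that $|H|\ge g+2$. Each $h\in H$ has at most $g$ non-neighbours in $F$, and at most $g-1$ if it has no neighbour in $J$. Call $h\in H$ *stuck* if $\{y,z,h\}$ does not percolate.

**Case 1: some $h\in H$ is stuck.** Let $D=\langle y,z,h\rangle\cap F$. Since $F\setminus D$ is a fort, $|D|\le g$. On the other hand, $D$ contains $h$ and all its neighbours in $Y\cup Z$. By (5), these are at least $g+q_y+q_z$ vertices, and one more if $h\in O$. Equality must hold throughout, so:

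* $q_y=q_z=0$, and in particular $yz\in E$;
* $|Y|=|Z|=g$;
* $h\in Y\cup Z$, and $D=N[h]\cap(Y\cup Z)$ has size $g\ge1$;
* $h$ is adjacent to all of $O$.

These conclusions apply to every stuck vertex. Conversely, every vertex of $H\cap(Y\cup Z)$ is stuck, since together with one of $y,z$ it infects the other.

Assume that $h\in Y$, and put $D'=(Y\cup Z)\setminus D$. Then $|D'|=g$ and $D'$ meets $Z$. Since $J\cup D$ is closed, no edge joins $D$ to $D'$, and $h$ is the only neighbour in $J\cup D$ of each vertex of $O$.

If $O=\emptyset$, then $g=a$ and $G\subseteq X_2(a)$. Suppose that $O\ne\emptyset$. Then $h$ is the only stuck vertex in $D$. A stuck vertex of $D'$ has $D'$ as its own set $D$, so $D'$ also contains at most one stuck vertex.

A vertex of $O$ has degree at most $|O|+g=a$. So each $v\in H\cap O$ is adjacent to all other vertices of $O\cup D'\cup\{h\}$. If there were two such vertices $v,v'$, then $\{y,v\}$ would infect $h$, $v'$, $D'$ and $z$ in turn. As $v$ is not stuck, this pair would percolate.

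Hence $g+2\le|H|\le3$. So $g=1$ and $H=\{h,h',v\}$, where $D'=Z=\{h'\}$ and $v\in O$. If $O$ had another vertex $v'$, then $\{y,v\}$ would again infect $h,v',h',z$ and percolate. Thus $O=\{v\}$ and $G\subseteq X_3$.

**Case 2: no vertex is stuck.** If $yz\in E$, then $H\subseteq O$, by the observation above. If $q_z=0$, then no $h\in H$ has a neighbour in $J$, since otherwise $\{z,h\}$ would infect $J$ by (P3). The same holds if $q_y=0$.

Put $\gamma=g-1$ if $q_y=0$ or $q_z=0$, and $\gamma=g$ otherwise. Every vertex of $H$ has at most $\gamma$ non-neighbours in $F$, so $\gamma\ge0$. By (5), $|Y|,|Z|\ge\gamma+1$. Put $K=J\setminus\{y,z\}$. We claim:

**(†)** *The vertices $y,z$ are nonadjacent, each vertex of $K$ is adjacent to both of them and has no neighbour in $F$, and $H$ meets $Y\cup Z$.*

If $f\le2\gamma+2$, then $O=\emptyset$ and $|Y|=|Z|=\gamma+1$. Hence $yz\notin E$, $\gamma=g$ and $q_y=q_z=1$, and (†) follows.

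Suppose that $f\ge2\gamma+3$. Take $H'\subseteq H$ of size $\gamma+2$. By Lemma 8, some pair generates in $G[F]$ a set $Q\supseteq H'$. The vertices of $H'$ have at most $\gamma(\gamma+2)$ non-neighbours in $F$ in total, and each vertex of $F\setminus Q$ accounts for at least $\gamma+1$ of these. So $|F\setminus Q|\le\gamma$. If equality holds, then at most $\gamma$ vertices of $H'$ have a non-neighbour in $Q$.

The set $Q$ cannot contain two vertices of each of $Y$ and $Z$, since the pair would then percolate. Say $|Q\cap Y|\le1$. Then $F\setminus Q$ consists of $\gamma$ vertices of $Y$, the set $Q\cap Y$ is a single vertex $x$, and $Z\subseteq Q$.

Choose distinct $h,h'\in H'$ with no non-neighbours in $Q$, where $h\ne x$. The pair $\{y,h\}$ infects $x$, $h'$ and all of $Q$. It cannot infect $z$, so $yz\notin E$ and $|Z|=1$. Hence $\gamma=g=0$, $|Y|=1$, $q_y=q_z=1$ and $Q=F$.

A vertex of $K$ with a neighbour in $F$ would also be infected by $\{y,h\}$, and then so would $z$. So there is no such vertex. Since $g=0$, every vertex of $H$ has a neighbour in $J$, and therefore $H\subseteq Y\cup Z$. This proves (†).

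Take $h\in H\cap(Y\cup Z)$. If $ww'$ were an edge in $K$, then $\{h,w\}$ would infect one of $y,z$, then $w'$, and then the other. So every vertex of $K$ has degree two. By (5), $a+g\ge2g+2$, so $f\le2a-2$. By (4), $|K|\ge2$, so $a=2$ and $f=2$.

Thus $n\ge6$, the vertices $y,z$ have degree $n-3$, and all other degrees are at most two. This sequence is majorized by that of $X_3$. ∎

*Proof of Theorem 2.* Each of (C0)–(C3) is preserved when terms of the sequence increase.

(a) Let $G$ be bad with $d_1\ge1$. In the situation of Proposition 9, it violates (C1) with $i=a$. In the situation of Proposition 10, it violates (C2) or (C3), because $X_2(a)$ and $X_3$ do.

(b) Compare $d$ with the listed degree sequences. For a violation of (C0), (C1), (C2) or (C3), take $X_0$, $X_1(i,j)$, $X_2(i)$ or $X_3$ respectively.

(c) The listed graphs are bad, which gives one direction. For the other, suppose that the degree sequence of a bad graph $G$ majorizes $d$. If $d_1=0$, use $X_0$. So assume that $d_1\ge1$.

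If $d_{n-1}\ge n-a-1$, then Proposition 10 applies to $G$, whose index is at least $a$.

Otherwise the hypothesis gives $d_n\le n-a-2$, and so $a+1\le n/2$. By (a), $d$ violates one of (C1)–(C3) with some parameter $i\le n/2$, where we take $i=2$ for (C3). In every case $d_i\le i$ and $d_{i+1}\le n/2$, so $i\ge a$. For (C2) and (C3) we even have $d_{i+1}\le i$.

If $i>a$, then $d$ is majorized by the sequence of $X_1(a,i)$. If $i=a$, use $X_1(a,j)$ for a violation of (C1), and $X_1(a,a+1)$ otherwise. ∎

## 5. Proof of Theorem 3

Put $a=\lfloor(n-5)/12\rfloor$, $b=3a+1$ and $c=n-a-b-1\ge8a+3$. Let $\lambda=(\lambda_1,\dots,\lambda_c)$ be a partition of $a$, padded with zeros.

Take cliques $A,B,C$ of sizes $a,b,c$, and a vertex $y$ joined to all of $B\cup C$. Join each vertex of $A$ to one vertex of $C$, so that the $k$th vertex of $C$ receives $\lambda_k$ edges. The sets $A,B$ are forts and no vertex has a neighbour in both, so this graph is bad. Its degree sequence $\pi_\lambda$ consists of
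$$a^a,\quad b^b,\quad c+\lambda_1,\dots,c+\lambda_c,\quad n-a-1.$$
Distinct partitions give distinct sequences. It remains to show that each $\pi_\lambda$ is maximal.

Let $G$ be a bad graph whose degree sequence majorizes $\pi_\lambda$. Label its vertices by $A,B,C,y$ in order of increasing degree. The vertex $y$ has at most $a$ non-neighbours. Every fort has at least $a$ vertices, and the only possible fort with fewer than $b$ vertices is $A$.

Each vertex of $C+y$ has at most $4a+1$ non-neighbours. So any two of them infect all but at most $8a+2<c$ vertices, and by (P1) they infect all of $C+y$. Fix $v\in C\cap N(y)$, and put $J=\langle y,v\rangle$ and $F=V\setminus J\subseteq A\cup B$.

Suppose that $F=A$. Then $J+x$ percolates for every $x\in A$. If $y$ had a neighbour $x\in A$, the pair $\{x,v\}$ would percolate. So the non-neighbours of $y$ are exactly the vertices of $A$. But every $x\in A$ has a neighbour in $J$, so $\{x,y\}$ percolates by (P3). This contradiction shows that $|F|\ge b$.

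Hence $|F\cap B|\ge2a+1$, and we may choose $w\in F\cap B\cap N(y)$. The set $\langle v,w\rangle$ contains $J$, the vertex $w$, and at least $b-1-a$ common neighbours of $w$ and $y$ in $F$. Its complement has at most $2a<b$ vertices, so it equals $A$. Thus $A$ is a fort contained in $F$.

At most $a$ edges leave $A$, so some vertex of $F\cap B$ has no neighbour in $A$. Its degree is at most $|F\cap B|$, which forces $B\subseteq F$. Therefore $J=C+y$.

By (P2), the degree sum over $J$ is at most $c(c+1)+a+b$. This is exactly the corresponding sum in $\pi_\lambda$. So the degrees in $J$ agree with $\pi_\lambda$, and every vertex of $F$ has a neighbour in $J$. As $A$ is a fort, no edge joins $A$ to $B$. The degrees in $A$ and $B$ are then at most $a$ and $b$ respectively. Hence $G$ has degree sequence $\pi_\lambda$. ∎
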